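\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}
\title{Satellite Disks and the Trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth, Hayden, Kang, and Park proved that slice disks distinguished by knot Floer homology stay distinct under positive Whitehead doubling and several other satellite operations. We prove a version of their theorem for every slice pattern $P$: the satellites of such disks have stabilization distance at least $\nu(P(T))$, where $T$ is the right-handed trefoil. This number is positive whenever $P$ has nonzero winding number. We also determine exactly which unknotted patterns preserve distinctness in $\HFKh$, and we compute the stabilization distance of many exotic pairs. Finally, we weaken the hypothesis of the Whitehead doubling theorem and disprove the conjecture that Whitehead doubling is injective on isotopy classes of slice disks.
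\end{abstract}

\maketitle

\section{Introduction}

A knot $P$ in the solid torus, called a pattern, turns each knot $K\subset S^3$ into a satellite knot $P(K)$. Write $O$ for the unknot. We call $P$ a \emph{slice pattern} if $P(O)$ comes with a chosen slice disk, and an \emph{unknotted pattern} if $P(O)$ is the unknot with its trivial disk. A slice pattern acts in dimension four as well, sending a slice disk $D$ for $K$ to a slice disk $P(D)$ for $P(K)$.

This paper asks when distinct disks have distinct satellites. Our tool is the class $t_D\in\HFKh(K)$ of Juh\'asz and Marengon \cite{JM}. The main theorem of Guth, Hayden, Kang, and Park \cite{GHKP} says that the positive Whitehead pattern $\Wh$ is \emph{$\HFKh$-injective}, meaning that
\[
t_{D_1}\neq t_{D_2}\quad\Longrightarrow\quad t_{\Wh(D_1)}\neq t_{\Wh(D_2)}.
\]
They prove the same for the cables $C_{p,1}$, the Mazur pattern, and some of Levine's doubling patterns, by checking a sufficient condition on the bordered Floer module of each pattern. They also show that $C_{p,1}$ produces disks at stabilization distance at least $p$, and that $C_{2,-1}$ is not $\HFKh$-injective.

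Cohen and Guth \cite{CG} later proved $\HFKh$-injectivity for unknotted $(1,1)$-patterns whose curves have positive slope. Guth and Kang \cite{GK} gave a procedure for computing satellite concordance maps once the bordered invariant of the pattern is known. Whitehead doubles of symmetric pairs of disks have been distinguished with singular instanton homology \cite{DMT} and involutive Khovanov homology \cite{Sano}. Each of these results either restricts the pattern or takes its bordered invariant as input. We show that a single knot can replace that input.

\subsection{Satellite operators}

Let $T=T_{2,3}$ be the right-handed trefoil, and let $\tau$ and $\nu$ be the Ozsv\'ath--Szab\'o concordance invariants. The \emph{stabilization distance} $d(D_1,D_2)$ is the least number of tubes that must be added to each disk to make the resulting surfaces isotopic. The class $t_D$ lifts to $t_D^-\in\HFKm(K)$, and Juh\'asz and Zemke \cite[Theorem 1.1]{JZ} proved that
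\begin{equation}\label{eq:JZ}
d(D_1,D_2)\ \ge\ \tau(D_1,D_2):=\min\{k\ge0 : U^kt^-_{D_1}=U^kt^-_{D_2}\}.
\end{equation}

\begin{mainthm}\label{thm:main}
Let $D_1$ and $D_2$ be slice disks for the same knot with $t_{D_1}\ne t_{D_2}$. For every slice pattern $P$,
\[
\tau\big(P(D_1),P(D_2)\big)\ge\tau(P(T))
\qquad\text{and}\qquad
d\big(P(D_1),P(D_2)\big)\ge\nu(P(T)).
\]
In particular, $P(D_1)$ and $P(D_2)$ are not isotopic if $\nu(P(T))>0$.
\end{mainthm}

Since $\tau(\Wh(T))=1$ and $\tau(C_{p,1}(T))=p$, the theorem contains the isotopy obstruction for doubles and the distance bound for cables from \cite{GHKP}. The second inequality is nontrivial for every pattern of nonzero winding number, with no positivity assumption.

\begin{mainthm}\label{thm:winding}
If $P$ is a slice pattern with nonzero winding number, then $\nu(P(T))>0$. Hence $P(D_1)$ and $P(D_2)$ are not isotopic whenever $t_{D_1}\neq t_{D_2}$.
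\end{mainthm}

This includes the cables $C_{p,-1}$, where the argument of \cite{GHKP} fails. Unlike the fundamental group obstruction of \cite[\S2]{GHKP}, it applies to disks that are topologically isotopic.

Next we characterize $\HFKh$-injectivity and show that the first inequality of Theorem~\ref{thm:main} is sharp for every unknotted pattern. Let $E_1$ and $E_2$ be the two standard ribbon disks for $m(9_{46})$. They satisfy $t_{E_1}\neq t_{E_2}$ \cite[\S4]{GHKP}.

\begin{mainthm}\label{thm:iff}
For an unknotted pattern $P$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is $\HFKh$-injective;
\item[(b)] $t_{P(E_1)}\neq t_{P(E_2)}$;
\item[(c)] $\dim\HFKh(P(T))<\dim\HFKh(P(4_1))$.
\end{enumerate}
The two dimensions differ by $2$ when these conditions hold, and are equal otherwise. In either case, $\tau(P(E_1),P(E_2))=\tau(P(T))$.
\end{mainthm}

The trefoil appears for an algebraic reason. Its knot Floer complex is a free resolution of the ideal $(U,V)\subset\F[U,V]$, while the square summand in the complex of $4_1$ resolves the quotient $\F[U,V]/(U,V)$. A cycle that is nonzero modulo $(U,V)$ can be mapped to the corner of this square. We carry out this argument with bordered invariants, where it can be tensored with any pattern.

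\subsection{Exotically knotted surfaces}

Two disks form an \emph{exotic pair} if they are isotopic topologically but not smoothly. For patterns of winding number zero, Theorem~\ref{thm:main} produces exotic pairs, and the Seifert genus $g$ bounds their distance from above.

\begin{maincor}\label{cor:exotic}
Let $P$ be an unknotted pattern with winding number zero, and suppose $t_{D_1}\neq t_{D_2}$. Then $P(D_1)$ and $P(D_2)$ are topologically isotopic, and
\[
\nu(P(T))\ \le\ d\big(P(D_1),P(D_2)\big)\ \le\ g(P(T)).
\]
\end{maincor}

For example, if $Q$ is the Mazur pattern and $n\ge1$, then $Q^{n-1}\circ\Wh$ turns every pair with $t_{D_1}\ne t_{D_2}$ into an exotic pair at distance exactly $n$ (Example~\ref{ex:mazur}).

\subsection{Whitehead doubles}

For $\Wh$ itself, the conclusion of \cite{GHKP} holds under a strictly weaker hypothesis.

\begin{mainthm}\label{thm:minus}
If $t^-_{D_1}\neq t^-_{D_2}$ in $\HFKm(K)$, then $t_{\Wh(D_1)}\neq t_{\Wh(D_2)}$ in $\HFKh(\Wh(K))$. There are pairs with $t_{D_1}=t_{D_2}$ to which this applies.
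\end{mainthm}

Some hypothesis is needed. Conjecture 1.2 of \cite{GHKP} predicts that non-isotopic slice disks always have non-isotopic Whitehead doubles. This is false, even if disks are considered up to local knotting.

\begin{mainthm}\label{thm:counter}
Let $D$ be a slice disk for $K$. There are slice disks $D^{(p)}$ for $K$, indexed by the odd primes, with the following properties.
\begin{enumerate}
\item[(a)] $P(D^{(p)})$ is smoothly isotopic to $P(D)$ for every unknotted pattern $P$ with winding number zero.
\item[(b)] No two of the disks $D,D^{(3)},D^{(5)},\dots$ are isotopic, even topologically.
\end{enumerate}
For $D=E_1$, they can be chosen so that \textup{(b)} still holds after each disk is summed with an arbitrary $2$-knot.
\end{mainthm}

For general $D$ the construction is just local knotting, and that case may be known to experts. The disks $D^{(p)}$ are not ribbon, and we do not settle the conjecture for ribbon disks. Nor do we decide whether $P(E_1)$ and $P(E_2)$ are isotopic for all $P$ with $\nu(P(T))=0$.

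\subsection{Conventions}
We work over $\F=\F_2$. Surfaces are smooth and oriented. Isotopies fix the boundary, and are smooth unless called topological. A closed tubular neighborhood is written $\mathcal N(\,\cdot\,)$, and $\bar J$ is the mirror of a knot $J$.

\section{Preliminaries}

This section fixes the definition of satellite disks and proves two upper bounds on their stabilization distance.

\subsection{Satellite disks}

Let $P$ be a slice pattern, with slice disk $\Delta$ for $P(O)$. Given a slice disk $D$ for $K$, identify $\mathcal N(D)$ with $D^2\times D^2$, so that $S^1\times D^2$ is a $0$-framed neighborhood of $K$. In the boundary of this $4$-ball, the knot $P(K)$ is a copy of $P(O)$. We let $P(D)$ be the corresponding copy of $\Delta$. Equivalently, puncture $D$ to get a concordance from $O$ to $K$, take its satellite, and cap off with $\Delta$. If $R$ is another slice pattern, then so is $R\circ P$, and $(R\circ P)(D)=R(P(D))$.

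\begin{prop}[{\cite[\S2]{GHKP}, \cite[Theorem 1.2]{CP}}]\label{prop:Z}
If $P$ is unknotted with winding number zero, then $\pi_1(B^4\setminus P(D))\cong\Z$. Any two slice disks with this group and the same boundary are topologically isotopic.
\end{prop}

\subsection{Stabilizations}

Guth \cite{Guth} proved a bound of the following kind for a particular pair of disks.

\begin{lemma}\label{lem:cable}
For slice disks with the same boundary, $d(C_{2,1}(D_1),C_{2,1}(D_2))\le2\,d(D_1,D_2)$.
\end{lemma}

\begin{proof}
Let $S\subset B^4$ be a connected surface bounded by a knot. The homotopy classes of nonvanishing normal fields on $S$ that extend the Seifert framing form a torsor over $H^1(S,\partial S)\cong H^1(S)$. Exactly one class, which we call preferred, pushes every loop in $S$ to a loop having linking number zero with $S$. Let $C_{2,1}(S)$ be the union of $S$ and its preferred pushoff $S^+$, joined by a half-twisted band in a collar of $S^3$. This respects isotopy and agrees with the earlier definition for disks. It suffices to show that if $S'$ is a stabilization of $S$ along a $3$-dimensional $1$-handle $H$, then $C_{2,1}(S')$ is a two-fold stabilization of $C_{2,1}(S)$.

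Choose a normal field to $H$ in $B^4$, and homotope the preferred field of $S$ to agree with it on the two feet of $H$. Together they give a normal field on $S'$. The pushoffs of loops in $S\setminus H$, including the belt circle of the tube, have linking number zero with $S'$. Inserting a full rotation of the field across an annulus around one foot changes the linking number for a loop running once over the tube by $\pm1$. It does not change the homotopy class of the field on $S$. So we may assume that both fields are preferred.

Now $S'\cup(S')^+$ is obtained from $S\cup S^+$ by stabilizing along $H$ and its pushoff. These two handles are disjoint, and they meet $S\cup S^+$ only in their feet.
\end{proof}

\begin{lemma}\label{lem:genus}
If $P$ is unknotted with winding number zero, then $d(P(D_1),P(D_2))\le g(P(T))$.
\end{lemma}

\begin{proof}
By Schubert's genus formula \cite{Sch}, $P$ bounds a connected surface $\Sigma\subset S^1\times D^2$ of genus $g=g(P(T))$. In $\partial\mathcal N(D_i)\cong S^3$, this is a Seifert surface for an unknot. Livingston \cite{Liv} showed that connected Seifert surfaces of equal genus for the unknot become isotopic when pushed into the $4$-ball. So the pushed-in copy of $\Sigma$ is a $g$-fold stabilization of the trivial disk $P(D_i)\subset\mathcal N(D_i)$. This copy lies in a collar of $S^3=\partial B^4$ and does not depend on $i$.
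\end{proof}

\section{Floer theoretic background}

\subsection{Knot Floer homology}

Choose a reduced model for the knot Floer complex of $K$ over $\F[U,V]$, and write its differential as
\[
\partial=U\Phi+V\Psi+(\text{terms of degree at least two in $U$ and $V$}).
\]
Here $\Phi$ and $\Psi$ are endomorphisms of $\HFKh(K)$. The coefficient of $UV$ in $\partial^2=0$ gives
\begin{equation}\label{eq:commute}
\Phi\Psi=\Psi\Phi.
\end{equation}
Setting $V=0$ and taking homology gives the $\F[U]$-module $\HFKm(K)$. It has rank one, $U$ lowers the Alexander grading by one, and $-\tau(K)$ is the largest Alexander grading of a homogeneous nontorsion class \cite[Appendix A]{OST}. For a slice disk $D$, the class $t_D^-$ is nontorsion, has Maslov and Alexander grading zero, and reduces to $t_D$ at $U=0$ \cite{Zem1,Zem2}. In particular, $t^-_{D_1}+t^-_{D_2}$ is always torsion.

We also use Hom's invariant $\varepsilon(J)\in\{-1,0,1\}$ \cite{Hom}. It changes sign under mirroring, and $\varepsilon(J)=0$ implies $\tau(J)=0$. We have $\nu(J)=\tau(J)+1$ if $\varepsilon(J)=-1$, and $\nu(J)=\tau(J)$ otherwise. By \cite[Theorem 1]{Hom}, for $q=\pm1$,
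\begin{equation}\label{eq:hom}
\tau(C_{p,q}(J))=
\begin{cases}
p\,\tau(J)+\tfrac12(p-1)(q-\varepsilon(J))&\text{if }\varepsilon(J)\neq0,\\
0&\text{if }\varepsilon(J)=0.
\end{cases}
\end{equation}

\subsection{Bordered Floer homology}

The torus algebra has idempotents $\iota_0,\iota_1$ and generators $\rho_1,\rho_2,\rho_3$, with $\rho_2\rho_1=\rho_3\rho_2=0$. The nonzero products are $\rho_{12},\rho_{23},\rho_{123}$. We treat a type D structure as a differential left module, omit tensor signs, and write $\delta x=\sum_I\rho_ID_Ix$ on generators. (The coefficient maps $D_I$ will always be applied to generators, so they should not be confused with disks.)

Let $N_K$ be the type D structure of the $0$-framed exterior of $K$. We use the model of \cite[Theorems 11.26 and A.11]{LOT}; see also \cite[\S2]{HL}. Its space of generators in idempotent $\iota_0$ is $\HFKh(K)$. This space has a vertically simplified basis, consisting of an element $\xi_0$ and pairs $\xi\to\xi'$ joined by vertical arrows. It also has a horizontally simplified basis, consisting of $\eta_0$ and pairs $\eta\to\eta'$. The two bases need not agree. A vertical or horizontal arrow of length $\ell$ contributes $\ell$ generators in idempotent $\iota_1$, arranged respectively as
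\begin{gather*}
\xi\xrightarrow{\rho_1}\kappa_1\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}\kappa_\ell\xleftarrow{\rho_{123}}\xi',\\
\eta\xrightarrow{\rho_3}\lambda_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}\lambda_\ell\xrightarrow{\rho_2}\eta'.
\end{gather*}
There is one further chain, the unstable chain. For $\tau(K)=0$ and $\tau(K)=1$ it is respectively
\[
\xi_0\xrightarrow{\rho_{12}}\eta_0
\qquad\text{and}\qquad
\xi_0\xrightarrow{\rho_1}\gamma_1\xleftarrow{\rho_{23}}\gamma_2\xleftarrow{\rho_3}\eta_0.
\]
Note that $\Psi\xi=\xi'$ for vertical arrows of length one, and $\Psi$ kills the rest of the vertical basis. The same holds for $\Phi$ and the horizontal basis. The structure $N_O$ has one generator $v$, with $\delta v=\rho_{12}v$.

For a pattern $P$, let $M_P$ be the module $\mathit{CFA}^-$ of an admissible doubly pointed bordered diagram, and let $\widehat M_P=M_P/U$. The pairing theorem \cite[\S11.4]{LOT} gives
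\[
H_*(M_P\boxtimes N_K)\cong\HFKm(P(K)),\qquad H_*(\widehat M_P\boxtimes N_K)\cong\HFKh(P(K)).
\]
For a type D homomorphism $f$, let $f_*$ be the map that $\mathbb I\boxtimes f$ induces on homology, in either version. It depends only on the homotopy class of $f$ and respects composition. We apply Guth's satellite formula to a punctured disk and then cap off with $\Delta$.

\begin{thm}[{\cite[Theorem 2]{Guth}}]\label{thm:guth}
For each slice disk $D$ for $K$ there is a homomorphism $F_D\colon N_O\to N_K$ with the following property. For every slice pattern $P$, under the identifications above,
\[
(F_D)_*(t^-_\Delta)=t^-_{P(D)}\qquad\text{and}\qquad(F_D)_*(t_\Delta)=t_{P(D)}.
\]
\end{thm}

A homomorphism $z$ out of $N_O$ is determined by an element
\begin{equation}\label{eq:z}
z(v)=x+\rho_{12}x'+\rho_1u_1+\rho_3u_3+\rho_{123}u
\end{equation}
satisfying $\delta z(v)=\rho_{12}z(v)$. Here $x,x'$ and $u_1,u_3,u$ are linear combinations of generators in idempotents $\iota_0$ and $\iota_1$ respectively. We call $x$ the \emph{leading term} of $z$. The homotopy $v\mapsto s$ changes $z(v)$ by $\rho_{12}s+\delta s$.

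The core of the solid torus has a model with one generator $\mathbf c$, whose only operations are
\begin{equation}\label{eq:core}
m_{3+i}(\mathbf c,\rho_3,\underbrace{\rho_{23},\dots,\rho_{23}}_{i},\rho_2)=U^{i+1}\mathbf c,\qquad i\ge0
\end{equation}
\cite[\S11.4]{LOT}. This model is bounded modulo each power of $U$, so it can be used in box tensor products. Setting $U=0$ in Theorem~\ref{thm:guth} shows that \emph{$t_{D_1}\neq t_{D_2}$ if and only if $F_{D_1}+F_{D_2}$ has nonzero leading term.}

Finally, we recall how the pairing theorem records the Alexander grading. Put $|\rho_1|=-\frac12$ and $|\rho_2|=|\rho_3|=\frac12$, and extend additively to products. A \emph{height function} on a type D structure $N$ is a function $\alpha$ on a basis such that $\alpha(y)=\alpha(x)+|\rho_I|$ whenever $\rho_Iy$ occurs in $\delta x$. The $\mathrm{Spin}^c$ component of the grading gives one on $N_K$. Discarding the Maslov component of the gradings in \cite[\S11.4]{LOT} gives a function $A_P$ on the generators of $M_P$ such that
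\begin{equation}\label{eq:A}
A(U^k\mathbf x\otimes x)=A_P(\mathbf x)+w\,\alpha(x)-k
\end{equation}
is preserved by the differential of $M_P\boxtimes N$. Here $w$ is the winding number, up to sign. For $N=N_K$, the function $A$ is the Alexander grading of $P(K)$ up to an additive constant. See also \cite[\S2]{Lev16}.

\section{Disk maps and the trefoil}

Let $B$ be the type D structure with generators $a,b,c,e$ in idempotent $\iota_0$, generators $y_1,\dots,y_4$ in idempotent $\iota_1$, and differential
\begin{align*}
\delta a&=\rho_3y_1+\rho_1y_4,&\delta b&=\rho_1y_2,&\delta y_1&=\rho_2b,&\delta y_2&=0,\\
\delta c&=\rho_3y_3+\rho_{123}y_4,&\delta e&=\rho_{123}y_2,&\delta y_3&=\rho_2e,&\delta y_4&=0.
\end{align*}
It corresponds to a unit square in a knot Floer complex. Thus
\begin{equation}\label{eq:split}
N_{4_1}\simeq N_O\oplus B\qquad\text{and}\qquad N_{m(9_{46})}\simeq N_O\oplus B\oplus B;
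\end{equation}
see \cite[\S4]{GHKP} for the second. Define a homomorphism
\[
j\colon N_O\to B,\qquad j(v)=e+\rho_1y_3+\rho_3y_2.
\]
This map occurs in the computation for $m(9_{46})$ in \cite[\S4]{GHKP}. Our key proposition says that it can be extracted from any pair of disks distinguished by $\HFKh$.

\begin{prop}\label{prop:key}
If $D_1$ and $D_2$ are slice disks for $K$ with $t_{D_1}\neq t_{D_2}$, then there is a homomorphism $h\colon N_K\to B$ with $h\circ(F_{D_1}+F_{D_2})\simeq j$.
\end{prop}

The proof takes two lemmas. The first lifts a map of knot Floer complexes to a type D map. Guth and Kang \cite{GK} study such lifts in general; here a direct formula is available.

\begin{lemma}[Extension lemma]\label{lem:extend}
Suppose $\tau(K)=0$, and let $\phi\colon\HFKh(K)\to\F$ be linear. There is a homomorphism $h\colon N_K\to B$ which, modulo terms involving some $\rho_I$, sends each $x\in\HFKh(K)$ to
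\[
h_0(x)=\phi(x)e+\phi(\Psi x)b+\phi(\Phi x)c+\phi(\Phi\Psi x)a.
\]
\end{lemma}

\begin{proof}
For $x\in\HFKh(K)$, set
\[
p(x)=\phi(x)y_2+\phi(\Phi x)y_4,\quad q(x)=\phi(x)y_3+\phi(\Psi x)y_1,\quad r(x)=\phi(x)c+\phi(\Psi x)a.
\]
The definition of $B$ and \eqref{eq:commute} give
\begin{gather}
\delta h_0(x)=\rho_{123}\,p(x)+\rho_1\,p(\Psi x)+\rho_3\,q(\Phi x),\label{eq:h0}\\
\delta p(x)=0,\qquad\delta(\rho_2r(x))=\rho_{23}\,q(x),\qquad\delta q(x)=\rho_2h_0(x)\ \text{ if }\Phi x=0.\label{eq:pqr}
\end{gather}
Let $\xi_0^*$ and $\eta_0^*$ be the coordinate functionals of $\xi_0$ and $\eta_0$ in the vertical and horizontal bases. Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise. Define
\begin{align*}
h(x)&=h_0(x)+\xi_0^*(x)\,\rho_1q(\eta_0)+\eta_0^*(x)\,\rho_3p(\xi_0),\\
h(\kappa_i)&=[i=\ell]\,p(\xi')+[i=1]\,\rho_{23}p(\xi),\\
h(\lambda_i)&=[i=\ell]\,q(\eta')+[i=\ell-1]\,\rho_2r(\eta').
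\end{align*}
The last two lines apply to the chain of each arrow $\xi\to\xi'$ or $\eta\to\eta'$ of length $\ell$. We check that $\delta h=h\delta$.

On $\kappa_i$ both sides vanish, since $\delta p=0$ and $\rho_{23}\rho_{23}=0$. For the $\lambda_i$ we use \eqref{eq:pqr}. On $\lambda_\ell$ both sides equal $\rho_2h_0(\eta')$, since $\Phi\eta'=0$, $\eta_0^*(\eta')=0$, and $\rho_2\rho_1=0$. On $\lambda_{\ell-1}$ both sides equal $\rho_{23}q(\eta')$. On the other $\lambda_i$ both vanish, since $\rho_{23}\rho_2=0$.

Now let $x\in\HFKh(K)$. Since $\Phi\eta_0=0$, we have
\[
\delta h(x)=\delta h_0(x)+\xi_0^*(x)\,\rho_{12}h_0(\eta_0).
\]
Since $\rho_{12}h(\eta_0)=\rho_{12}h_0(\eta_0)+\rho_{123}p(\xi_0)$, we also have
\[
h\delta(x)=L(x)+\rho_3h(D_3x)+\xi_0^*(x)\,\rho_{12}h_0(\eta_0),
\]
where
\[
L(x)=\rho_1h(D_1x)+\rho_{123}h(D_{123}x)+\xi_0^*(x)\,\rho_{123}p(\xi_0).
\]
On the vertical basis,
\[
L(\xi)=\rho_{123}p(\xi)+[\ell=1]\,\rho_1p(\xi'),\qquad L(\xi')=\rho_{123}p(\xi'),\qquad L(\xi_0)=\rho_{123}p(\xi_0).
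\]
Hence $L(x)=\rho_{123}p(x)+\rho_1p(\Psi x)$ for all $x$. On the horizontal basis, $\rho_3h(D_3\eta)=[\ell=1]\,\rho_3q(\eta')$ and $D_3\eta'=D_3\eta_0=0$. Hence $\rho_3h(D_3x)=\rho_3q(\Phi x)$ for all $x$. Comparing with \eqref{eq:h0} finishes the proof.
\end{proof}

Let $n\colon B\to B$ send $e$ to $\rho_1y_4$ and all other generators to zero. It is a homomorphism because $\delta y_4=0$ and $\rho_2\rho_1=0$. Clearly $n^2=0$.

\begin{lemma}\label{lem:maps}
Every homomorphism $z\colon N_O\to B$ has leading term $\sigma e$ for some $\sigma\in\F$, and is homotopic to $(\sigma+\sigma'n)\circ j$ for some $\sigma'\in\F$.
\end{lemma}

\begin{proof}
Write $z(v)$ as in \eqref{eq:z}. The homotopy $v\mapsto x'$ lets us assume $x'=0$. The homotopy $v\mapsto\rho_3u$ then lets us assume $u=0$. Neither changes $x$. The equation $\delta z(v)=\rho_{12}z(v)$ now reads
\[
D_1x=D_3x=0,\qquad D_2u_1=x,\qquad u_3=D_{123}x.
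\]
So $x=\sigma e$, $u_3=\sigma y_2$, and $u_1\in\sigma y_3+\langle y_2,y_4\rangle$. The homotopy $v\mapsto b+\rho_1y_1$ changes $z(v)$ by $\rho_1y_2$. We may therefore assume $z(v)=\sigma j(v)+\sigma'\rho_1y_4$. Finally, $\rho_1y_4=nj(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The leading term $x$ of $z=F_{D_1}+F_{D_2}$ is nonzero. Choose $\phi$ with $\phi(x)=1$. Since $K$ is slice, Lemma~\ref{lem:extend} applies and gives a homomorphism $h'$. The leading term of $h'z$ is $h_0(x)$, in which $e$ has coefficient one. By Lemma~\ref{lem:maps}, $h'z\simeq(1+\sigma'n)j$. Since $(1+\sigma'n)^2=1$, we may take $h=(1+\sigma'n)h'$.
\end{proof}

\subsection{An exact triangle}

For a slice pattern $P$, define
\[
\theta_P^-=j_*(t^-_\Delta)\in H_*(M_P\boxtimes B),\qquad\theta_P=j_*(t_\Delta)\in H_*(\widehat M_P\boxtimes B).
\]
If $t_{D_1}\neq t_{D_2}$, then Theorem~\ref{thm:guth} and Proposition~\ref{prop:key} give
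\begin{equation}\label{eq:theta}
h_*\big(t^-_{P(D_1)}+t^-_{P(D_2)}\big)=\theta_P^-,\qquad h_*\big(t_{P(D_1)}+t_{P(D_2)}\big)=\theta_P.
\end{equation}
The right-hand sides depend only on $P$. We study them by identifying the cokernel of $j$.

\begin{prop}\label{prop:triangle}
For every pattern $P$, there is a long exact sequence of $\F[U]$-modules
\[
\cdots\to\HFKm(P(T))\xrightarrow{\ f\ }\HFKm(P(O))\xrightarrow{\ j_*\ }H_*(M_P\boxtimes B)\to\HFKm(P(T))\to\cdots
\]
in which $f$ preserves the Alexander grading. The same holds for $\HFKh$ and $\widehat M_P$.
\end{prop}

\begin{proof}
Replace the generator $e$ of $B$ by $e'=j(v)$. In the new basis,
\[
\delta e'=\rho_{12}e',\qquad\delta y_3=\rho_2e'+\rho_{23}y_2,
\]
and the other formulas are unchanged. So $j$ is the inclusion of the substructure generated by $e'$. The quotient consists of the chains
\[
a\xrightarrow{\rho_3}y_1\xrightarrow{\rho_2}b,\qquad
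a\xrightarrow{\rho_1}y_4\xleftarrow{\rho_{123}}c,\qquad
b\xrightarrow{\rho_1}y_2\xleftarrow{\rho_{23}}y_3\xleftarrow{\rho_3}c.
\]
These are the horizontal, vertical, and unstable chains for the complex $\partial a=Ub+Vc$ of the right-handed trefoil. Hence the quotient is $N_T$, and we obtain a short exact sequence of free complexes
\[
0\to M_P\boxtimes N_O\to M_P\boxtimes B\to M_P\boxtimes N_T\to0.
\]
This sequence and its reduction at $U=0$ give the two long exact sequences.

For the gradings, use the height function on $B$ given by
\[
\alpha(a)=\alpha(e')=0,\quad\alpha(b)=1,\quad\alpha(c)=-1,\quad\alpha(y_1)=\alpha(y_2)=\tfrac12,\quad\alpha(y_3)=\alpha(y_4)=-\tfrac12.
\]
The connecting map $f$ preserves the grading $A$ of \eqref{eq:A}. Shift $A_P$ so that $A$ is the Alexander grading on $M_P\boxtimes N_O$. The graph of $N_T$ is connected, so its height function is unique up to a constant. Thus $A$ is the Alexander grading on $M_P\boxtimes N_T$ up to a shift, and we must show that the shift is zero.

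Let $\chi_i(t)$ be the sum, modulo $2$, of $t^{A_P(\mathbf x)}$ over the generators $\mathbf x$ of $M_P$ in idempotent $\iota_i$. Then $\chi_0$ is the symmetrized Alexander polynomial of $P(O)$ modulo $2$, so it is symmetric and nonzero. The sum of $t^A$ over the generators of $M_P\boxtimes N_T$ is
\[
\chi_0(t)\,(t^w+1+t^{-w})+\chi_1(t)\,(2t^{w/2}+2t^{-w/2})\equiv\chi_0(t)\,(t^w+1+t^{-w})\pmod2.
\]
This is again symmetric and nonzero. The same is true of the Alexander polynomial of $P(T)$ modulo $2$, so the shift is zero.
\end{proof}

\begin{lemma}\label{lem:order}
Let $P$ be a slice pattern. Then $\tau(P(T))\ge0$, and $U^k\theta_P^-\neq0$ for $0\le k<\tau(P(T))$. If $P$ is unknotted, then $U^{\tau(P(T))}\theta_P^-=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:split},
\[
\HFKm(P(4_1))\cong\HFKm(P(O))\oplus H_*(M_P\boxtimes B).
\]
Both knot Floer modules have rank one, so $H_*(M_P\boxtimes B)$ is torsion. Hence $f$ takes nontorsion classes to nontorsion classes. Its image therefore contains a nontorsion class of Alexander grading $-\tau(P(T))$. This gives $\tau(P(T))\ge\tau(P(O))=0$. If $P$ is unknotted, that class must be $U^{\tau(P(T))}t_\Delta^-$, and exactness gives the last claim.

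Suppose that $U^k\theta_P^-=0$. By exactness, $U^kt^-_\Delta=f(y)$ for some $y$, which we may take to have Alexander grading $-k$. Since $t^-_\Delta$ is nontorsion, so is $y$. Thus $k\ge\tau(P(T))$.
\end{proof}

\subsection{Stabilization distance and injectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $h_*$ in \eqref{eq:theta} is $\F[U]$-linear, so the first inequality follows from Lemma~\ref{lem:order}.

For the second, put $J=P(T)$ and apply the first inequality to the slice pattern $C_{2,1}\circ P$. Together with Lemma~\ref{lem:cable} and \eqref{eq:JZ}, this gives
\[
2\,d\big(P(D_1),P(D_2)\big)\ge\tau(C_{2,1}(J)).
\]
By \eqref{eq:hom}, the right-hand side is $2\nu(J)-1$ if $\varepsilon(J)=-1$, and $2\nu(J)$ otherwise. Since $d$ is an integer, $d(P(D_1),P(D_2))\ge\nu(J)$.
\end{proof}

Corollary~\ref{cor:exotic} follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:Z}, and Lemma~\ref{lem:genus}.

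\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We show that each condition is equivalent to $\theta_P\ne0$. Let $\beta=\dim H_*(\widehat M_P\boxtimes B)$. By \eqref{eq:split}, $\dim\HFKh(P(4_1))=\beta+1$. The space $\HFKh(P(O))$ is spanned by $t_\Delta$, so Proposition~\ref{prop:triangle} gives
\[
\dim\HFKh(P(T))=
\begin{cases}
\beta-1&\text{if }\theta_P\neq0,\\
\beta+1&\text{if }\theta_P=0.
\end{cases}
\]
This handles (c) and the claim about dimensions. If $\theta_P\neq0$, then (a) holds by \eqref{eq:theta}, and (a) implies (b).

Next use \eqref{eq:split} to write $F_{E_1}+F_{E_2}=(z_0,z_1,z_2)$, with $z_0\colon N_O\to N_O$ and $z_1,z_2\colon N_O\to B$. The class $(z_0)_*(t_\Delta^-)$ is the component of the torsion class $t^-_{P(E_1)}+t^-_{P(E_2)}$ in the summand $H_*(M_P\boxtimes N_O)\cong\F[U]$. So it vanishes, as does its reduction $(z_0)_*(t_\Delta)$. By Lemma~\ref{lem:maps}, $z_1$ and $z_2$ factor through $j$ up to homotopy. Hence there is a homomorphism $k\colon B\to N_{m(9_{46})}$ with
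\[
t^-_{P(E_1)}+t^-_{P(E_2)}=k_*(\theta_P^-),\qquad t_{P(E_1)}+t_{P(E_2)}=k_*(\theta_P).
\]
The second equation shows that (b) implies $\theta_P\neq0$. The first, with Lemma~\ref{lem:order}, gives $\tau(P(E_1),P(E_2))\le\tau(P(T))$. Theorem~\ref{thm:main} gives the reverse inequality.
\end{proof}

In the following examples, $D_1$ and $D_2$ are any disks with $t_{D_1}\neq t_{D_2}$.

\begin{example}\label{ex:mazur}
The Mazur pattern $Q$ satisfies $\tau(Q(J))=\tau(J)+1$ whenever $\tau(J)>0$ \cite{Lev16}. So $d(Q^n(D_1),Q^n(D_2))\ge n+1$, although $Q^n$ has winding number one. Also $g(Q(J))=g(J)+1$ for nontrivial $J$, so $Q^{n-1}(\Wh(T))$ has $\tau=g=n$. By Corollary~\ref{cor:exotic}, the disks $Q^{n-1}(\Wh(D_i))$ form an exotic pair at distance exactly $n$.
\end{example}

\begin{example}
For Levine's doubling pattern $P_{J,s}$, the invariant $\tau(P_{J,s}(T))$ is $1$ if $s<2\tau(J)$ and $0$ otherwise \cite{Lev12}. The condition $s<2\tau(J)$ is shown in \cite{GHKP} to be sufficient for $\HFKh$-injectivity. The last statement of Theorem~\ref{thm:iff} shows that it is also necessary.
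\end{example}

\begin{example}
A lower bound can be read from a diagram. Let $\mathcal P$ be a Legendrian front for a slice pattern $P$ with winding number $w$. The trefoil $T$ has Legendrian representatives with $\tb=0$ and $\rot=\pm1$. Their Legendrian satellites represent $P(T)$, and have $\tb=\tb(\mathcal P)$ and $\rot=\rot(\mathcal P)\pm w$ \cite{Ng}. Plamenevskaya's inequality $\tb+|\rot|\le2\tau-1$ \cite{Pla} now gives
\[
d\big(P(D_1),P(D_2)\big)\ge\tfrac12\big(\tb(\mathcal P)+|\rot(\mathcal P)|+|w|+1\big).
\]
\end{example}

\subsection{Whitehead doubles and the minus version}

\begin{proof}[Proof of Theorem~\ref{thm:minus}]
We use Levine's model for the Whitehead pattern \cite{Lev12}, as drawn in \cite[\S4]{GHKP}. Keeping only the operations that preserve the filtration gives $\widehat M_{\Wh}$. This module has a direct summand with two generators $\mathbf x,\mathbf y$ (called $b,a$ there) and the single operation $m_2(\mathbf x,\rho_1)=\mathbf y$. The class of $\mathbf x\otimes v$ generates $\HFKh(\Wh(O))$.

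Write $z=F_{D_1}+F_{D_2}$ as in \eqref{eq:z}. Then $t_{\Wh(D_1)}+t_{\Wh(D_2)}$ is represented by $\mathbf x\otimes x+\mathbf y\otimes u_1$. The boundaries in this summand are the elements $\mathbf y\otimes D_1x''$. So if $t_{\Wh(D_1)}=t_{\Wh(D_2)}$, then $x=0$ and $u_1=D_1x''$ for some $x''$. In $N_K$ we have $D_{23}D_1=0$. The coefficient of $\rho_{123}$ in $\delta z(v)=\rho_{12}z(v)$ therefore gives
\[
u_3=D_{123}x+D_3x'+D_{23}u_1=D_3x'.
\]
Now pair $z$ with the core \eqref{eq:core}. The class $t^-_{D_1}+t^-_{D_2}$ is represented by
\[
\mathbf c\otimes x+\sum_{i\ge0}U^{i+1}\mathbf c\otimes D_2D_{23}^iu_3
=\sum_{i\ge0}U^{i+1}\mathbf c\otimes D_2D_{23}^iD_3x'
=\partial(\mathbf c\otimes x').
\]
So $t^-_{D_1}=t^-_{D_2}$, which proves the first claim.

For the second, take the disks $C_{2,-1}(E_1)$ and $C_{2,-1}(E_2)$. Their classes in $\HFKh$ agree by \cite[\S4]{GHKP}. Their classes in $\HFKm$ differ by Theorem~\ref{thm:main}, since \eqref{eq:hom} gives $\tau(C_{2,-1}(T))=1$.
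\end{proof}

\section{Patterns with nonzero winding number}

We prove Theorem~\ref{thm:winding} by embedding one knot trace in another. The idea of reading $\nu$ from the cobordism map of a trace is due to Hayden, Mark, and Piccirillo \cite{HMP}. We need twisted coefficients, because the untwisted map of the $0$-trace is nonzero for both the trefoil and the unknot.

Let $\Lambda$ be the Novikov field over $\F$, with variable $t$. A class $\omega\in H^2(W;\mathbb R)$ on a cobordism $W$ determines a map $\widehat F_{W;\omega}$ between the $\omega$-twisted groups of its ends, summed over $\mathrm{Spin}^c$ structures. These maps are defined up to units and satisfy the composition law \cite[\S3.1]{OS04}, \cite{AP}.

Let $X_n(J)$ be the $n$-trace of $J$, punctured so that it is a cobordism from $S^3$ to $S^3_n(J)$. For nonzero $\omega\in H^2(X_0(J);\mathbb R)$, the twisted surgery triangle \cite[Theorem 3.1]{AP} contains the exact sequence
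\begin{equation}\label{eq:twisted}
\HFh(S^3_1(J))\otimes\Lambda\xrightarrow{\ G\ }\HFh(S^3)\otimes\Lambda\xrightarrow{\ \widehat F_{X_0(J);\omega}\ }\HFh(S^3_0(J);\Lambda_\omega).
\end{equation}
(The triangle is stated there for $\mathit{HF}^+$. Its chain maps and homotopies are $U$-equivariant, so it holds for $\HFh$ as well.) The twisting is dual to a nonzero multiple of the meridian of $J$. The cobordism inducing $G$ is $X_{-1}(\bar J)$ turned upside down, and
\[
G=\sum_{\mathfrak s}t^{c(\mathfrak s)}G_{\mathfrak s},
\]
where the $G_{\mathfrak s}$ are its untwisted maps. The twisting class is nonzero on the second homology of this cobordism, so the exponents $c(\mathfrak s)$ are pairwise distinct.

\begin{lemma}\label{lem:trace}
Let $\omega\neq0$. The map $\widehat F_{X_0(J);\omega}$ is nonzero if $J=T$, and is zero if $\varepsilon(J)=0$.
\end{lemma}

\begin{proof}
The middle term of \eqref{eq:twisted} is one-dimensional. So $\widehat F_{X_0(J);\omega}$ vanishes if and only if some $G_{\mathfrak s}$ is nonzero.

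The group $\HFh(S^3_1(T))$ is supported in degree $-2$, and $G_{\mathfrak s}$ has degree $(c_1(\mathfrak s)^2+1)/4\le0$ \cite{OS03}. Since $\HFh(S^3)$ lies in degree zero, every $G_{\mathfrak s}$ vanishes for $J=T$.

If $\varepsilon(J)=0$, then $\varepsilon(\bar J)=0$. In that case the map on $\HFh$ induced by $X_{-1}(\bar J)$ is nonzero when $c_1(\mathfrak s)$ evaluates to $\pm1$ on a generator of second homology \cite[\S4.1]{HMP}. The map $G_{\mathfrak s}$ is dual to this one, so it is nonzero too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
Let $J=P(T)$, and suppose that $\nu(J)\le0$. By Lemma~\ref{lem:order}, $0\le\tau(J)\le\nu(J)$. So $\tau(J)=\nu(J)=0$ and $\varepsilon(J)\neq-1$. If $\varepsilon(J)=1$, then \eqref{eq:hom} gives $\tau(C_{2,-1}(J))=-1$. This contradicts Lemma~\ref{lem:order} for the slice pattern $C_{2,-1}\circ P$. Hence $\varepsilon(J)=0$.

The knot $J$ lies in the attaching region of the $2$-handle of $X_0(T)$. In the boundary of that handle it is a copy of $P(O)$, up to mirroring, so it bounds a disk in the handle. A neighborhood of this disk is a $2$-handle attached along $J$. We obtain an embedding $X_n(J)\subset X_0(T)$ for some $n$, which acts on second homology as multiplication by the winding number $w$. The intersection form of $X_0(T)$ vanishes, so $n=0$.

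Choose a nonzero class $\omega\in H^2(X_0(T);\mathbb R)$. Its restriction to $X_0(J)$ is nonzero because $w\neq0$. By the composition law, $\widehat F_{X_0(T);\omega}$ factors through $\widehat F_{X_0(J);\omega}$. Lemma~\ref{lem:trace} says that the first map is nonzero and the second is zero, a contradiction. Thus $\nu(J)>0$, and the statement about disks follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Distinct disks with isotopic doubles}

We finish with Theorem~\ref{thm:counter}, whose proof uses no Floer theory. We need the following standard observation.

\begin{lemma}\label{lem:shrink}
If a diffeomorphism $\varphi$ of $B^4$ is the identity near the boundary, then $\varphi(D)$ is isotopic to $D$ for every slice disk $D$.
\end{lemma}

\begin{proof}
Extend $\varphi$ by the identity to $\mathbb R^4$, and conjugate it by contractions toward an interior point of $B^4\setminus D$. This is an isotopy rel boundary from $\varphi$ to a diffeomorphism supported in a small ball that misses $D$.
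\end{proof}

Let $S_p\subset S^4$ be the $2$-twist spin of the torus knot $T_{2,p}$, and let $Y_p$ be its exterior. By \cite{Zee},
\[
\pi_1(Y_p)=\langle m,u\mid u^p=1,\ mum^{-1}=u^{-1}\rangle,
\]
where $m$ is a meridian. Gluing $S^2\times D^2$ to $Y_p$ gives either $S^4$ or the Gluck twist of $S_p$ \cite{Glu}. The Gluck twist of a twist-spun knot is also $S^4$ \cite{Gor}.

Let $D$ be a slice disk, and let $\gamma$ be a circle in the interior of $B^4\setminus\mathcal N(D)$. Form a manifold $X$ by replacing $\mathcal N(\gamma)\cong S^1\times B^3$ with $Y_p$, matching $\gamma$ with $m$. Suppose $\Omega$ is a $4$-ball in the interior of $B^4$ whose interior contains $\mathcal N(\gamma)$. Circles are unknotted in dimension four, so $\Omega\setminus\operatorname{int}\mathcal N(\gamma)$ is a punctured $S^2\times D^2$. The replacement therefore turns $\Omega$ into a punctured $S^4$, which is a ball. Every diffeomorphism of $S^3$ extends over the ball \cite{Cerf}, so there is a diffeomorphism
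\[
\varphi_\Omega\colon X\to B^4
\]
equal to the identity outside $\Omega$. Fix one such $\Omega$, regard $D$ as a disk in $X$, and set $D^{(p)}=\varphi_\Omega(D)$. If $\Gamma=\pi_1(B^4\setminus D)$, then
\begin{equation}\label{eq:group}
\Gamma_p:=\pi_1(B^4\setminus D^{(p)})\cong\Gamma*_{\gamma=m}\pi_1(Y_p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first prove (a) for any choice of $\gamma$. The disk $P(D)$ lies in $\mathcal N(D)$, so $P(D^{(p)})=\varphi_\Omega(P(D))$. Since $P$ has winding number zero, $\gamma$ has linking number zero with $P(D)$. By Proposition~\ref{prop:Z}, $\gamma$ is null-homotopic in $B^4\setminus P(D)$, and hence isotopic there to a small circle. By isotopy extension, $\mathcal N(\gamma)$ lies inside a $4$-ball $\Omega'$ disjoint from $P(D)$. The diffeomorphism $\varphi_\Omega\circ\varphi_{\Omega'}^{-1}$ is the identity near $\partial B^4$ and carries $P(D)$ to $P(D^{(p)})$. Lemma~\ref{lem:shrink} now gives (a).

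For (b), let $\gamma$ be a meridian of $D$. By \eqref{eq:group}, the Alexander module of $D^{(p)}$ is the direct sum of that of $D$ with $\Z[t^{\pm1}]/(p,t+1)$. Setting $t=-1$ in the Alexander module of $D$ gives a finite group, since $t-1$ acts invertibly. The corresponding group for $D^{(p)}$ is $p$ times as large. So no two of the disks are isotopic.

For the last claim, take $D=E_1$. By \cite[\S2]{GHKP},
\[
\Gamma=\langle\mu,\gamma\mid\gamma\mu\gamma^{-2}\mu^{-1}\rangle,
\]
where $\mu$ is a meridian and $\gamma$ is represented by a loop in $S^3\setminus K$. This is the torsion-free Baumslag--Solitar group $BS(1,2)$, and $\gamma$ is nontrivial and null-homologous. Push $\gamma$ into the interior and use it to construct $D^{(p)}$.

For any $2$-knot $S$, the group of $D^{(p)}\#S$ is
\[
\Gamma_p*_{\langle\mu\rangle}\pi_1(S^4\setminus S).
\]
Let $Z$ be the centralizer of $\gamma^2$ in this group. Since $\gamma$ comes from the boundary, the isomorphism type of $Z$ is an invariant of topological isotopy rel boundary. The element $\gamma^2$ is nontrivial and null-homologous, so it is not conjugate into $\langle\mu\rangle$. It therefore fixes exactly one vertex of the Bass--Serre tree, and $Z\subset\Gamma_p$.

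By \eqref{eq:group}, every torsion element of $\Gamma_p$ is conjugate into $\pi_1(Y_p)$, and so has order $1$ or $p$. The element $u$ has order $p$ and commutes with $m^2=\gamma^2$. Hence $Z$ determines $p$. For $D\#S$, the same argument gives $Z\subset\Gamma$, so $Z$ is torsion-free. Thus the disks remain pairwise non-isotopic after summing with arbitrary $2$-knots.
\end{proof}

\end{document}
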